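\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\def\IC{{\mathbb C}}
\def\IR{{\mathbb R}}
\def\IF{{\mathbb F}}
\def\IQ{{\mathbb Q}}
\def\IE{{\mathbb E}}
\def\bA{{\bf A}}
\def\bH{{\bf H}}
\def\bM{{\bf M}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Non-emptiness of Matricial Range\\ beyond the Variational Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
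\maketitle

\begin{abstract}
Let $\bA$ be an $m$-tuple of Hermitian matrices of size $n$, and let $D=m+1$. Weaver conjectured that the joint rank $k$-numerical range $\Lambda_k(\bA)$ is non-empty as soon as $n>(k-1)D$; equivalently, $\bA$ then admits a quantum error correcting code of dimension $k$. For $k\ge3$ the best known general condition is $n\ge kD-1$, obtained by ruling out positive minima of a quartic function. We find the limit of that method: there is no positive local minimum when $n>(k-\frac1{2k})D$, and this coefficient is optimal for every $k\ge3$. We then pass the limit by topological arguments. For $k=3$ and $k=4$ we show that $n>(k-\frac12)D$ suffices, which closes half of the gap to the conjecture. For every $k$ we prove the conjectured bound when the span of $I$ and $\bA$ has a basis of Hermitian matrices of rank at most $k$. We also show that the joint $(p,q)$-matricial range is connected when $n>pqD$. The general conjecture is not settled here.
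\end{abstract}

\section{Introduction}

Write $\bM_n$ for the complex $n\times n$ matrices and $\bH_n$ for the Hermitian ones. The joint rank $k$-numerical range of $\bA=(A_1,\dots,A_m)\in\bH_n^m$ is
$$\Lambda_k(\bA)=\{(b_1,\dots,b_m): X^*A_jX=b_jI_k \hbox{ for all } j, \hbox{ for some } X\in\IC^{n\times k} \hbox{ with } X^*X=I_k\}.$$
We call the range of such an $X$ a \emph{code} for $\bA$. The name comes from the theorem of Knill and Laflamme \cite{KL}: if $I,A_1,\dots,A_m$ span the products $E_a^*E_b$ of the error operators of a quantum channel, then these are exactly the subspaces that the channel allows one to recover. Replacing $b_jI_k$ by $I_p\otimes B_j$, where $k=pq$ and $B_j\in\bH_q$, gives the joint $(p,q)$-matricial range $\Lambda_{p,q}(\bA)\subseteq\bH_q^m$.

Lau, Li, Poon and Sze \cite{LLPS} proved that $\Lambda_{p,q}(\bA)$ is star-shaped when $n$ is large. Their star-centers come from points of a joint higher rank numerical range. Thus the geometry of these sets and the existence of codes both rest on one question: how large must $n$ be to guarantee that $\Lambda_k(\bA)\ne\emptyset$?

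Throughout, $k\ge2$, $A_0=I_n$ and $D=m+1$. Let $N(D,k)$ be the least integer such that $\Lambda_k(\bA)\neq\emptyset$ for all $\bA\in\bH_n^m$ with $n\ge N(D,k)$. For commuting matrices, Tverberg's theorem \cite{Tverberg} gives a code when $n>(k-1)D$. This cannot be improved, because $D$ orthogonal projections of rank $k-1$ with sum $I$ have no code of dimension $k$. Weaver \cite{Weaver} conjectured, in the language of quantum Tur\'an numbers, that the commuting case is the worst one:
\begin{equation}\label{conj}
N(D,k)=(k-1)D+1.
\end{equation}
This is known for $D\le3$; see \cite{CKZ,LPS}. For a long time the general upper bounds were of order $kD^2$ \cite{KLV,LP,Weaver}. Recently Zhang \cite{Zhang} obtained
\begin{equation}\label{zhang}
N(D,k)\le kD-1
\end{equation}
(we quote this result from \cite{Liu}), and Liu \cite{Liu} proved \eqref{conj} for $k=2$. Both authors minimize the sum of the squared norms of the traceless parts of the compressions. At a positive minimum they find several variations whose second derivatives have a negative sum. Liu's variations are indexed by the unit quaternions. A similar principle underlies Beraldo's proof of Lang's conjecture on nonreal function fields \cite{Beraldo}.

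In Section 2, we determine how far this variational method reaches. There is no positive local minimum when
$$n>kD-\max\{\sqrt D,\ D/(2k)\},$$
which improves \eqref{zhang} for every $D\ge5$. On the other hand, for each $k\ge3$ we construct tuples with positive local minima and with $n/D$ arbitrarily close to $k-\frac1{2k}$. Hence \eqref{conj} cannot be proved for any $k\ge3$ by excluding positive local minima, and a global argument is needed.

In Sections 3 and 4, we give two such arguments. The first shows that
$$N(D,3)\le\lfloor 5D/2\rfloor+1\qquad\hbox{and}\qquad N(D,4)\le\lfloor 7D/2\rfloor+1 .$$
The idea is to split the equations into two groups. Second variations and Morse theory show that the approximate solutions of the first group form a highly connected space. A Borsuk--Ulam theorem then forces a zero of the second group on that space. The second argument uses Chern classes on joins of unitary groups. For every $k$, it gives the exact bound in \eqref{conj} when the span of $A_0,\dots,A_m$ has a basis of Hermitian matrices of rank at most $k$. In Section 5, we prove a connectedness theorem for $\Lambda_{p,q}(\bA)$ and state some problems.

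These results fall short of \eqref{conj} for general tuples, which we neither prove nor disprove.

\medskip
We end this section with the notation used in all proofs. Spaces of matrices carry the real inner product $\la X,Y\ra=\re\tr(X^*Y)$ and the associated norm. Let $S$ be the unit sphere of $\IC^{n\times k}$, let $M^\circ$ be the traceless part of $M\in\bM_k$, and put
$$\Phi(X)=\left((X^*A_0X)^\circ,\dots,(X^*A_mX)^\circ\right),\qquad f(X)=\|\Phi(X)\|^2 .$$
Since $A_0=I$, a point $X\in S$ is a zero of $f$ if and only if $\sqrt k\,X$ is an isometry onto a code. For a homogeneous quadratic map $\Psi$ from $\IC^{n\times k}$ to a real inner product space, we write
$$\Psi(X+H)=\Psi(X)+\Psi'_X(H)+\Psi(H),$$
where $\Psi'_X$ is real linear. The \emph{index} of a critical point is the number of negative eigenvalues of its Hessian.

\begin{lemma}\label{second}
Let $X$ be a critical point of $\|\Psi\|^2$ on $S$ with $\lambda=\|\Psi(X)\|^2>0$. Then
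\begin{equation}\label{lagrange}
\la\Psi(X),\Psi'_X(H)\ra=2\lambda\la X,H\ra\qquad\hbox{for all } H\in\IC^{n\times k}.
\end{equation}
If $\Psi'_X(H)=0$, then $H$ is tangent to $S$ at $X$, and the value of the Hessian at $H$ is
$$4\left(\la\Psi(X),\Psi(H)\ra-\lambda\|H\|^2\right).$$
\end{lemma}

\begin{proof}
By Lagrange's rule the left side of \eqref{lagrange} is a multiple of $\la X,H\ra$, and taking $H=X$ identifies the multiple. If $\Psi'_X(H)=0$, then $\la X,H\ra=0$. The value of $\|\Psi\|^2$ at $(X+tH)/\|X+tH\|$ is then $\|\Psi(X)+t^2\Psi(H)\|^2/(1+t^2\|H\|^2)^2$. Differentiate twice at $t=0$.
\end{proof}

\section{The Variational Threshold}

The two theorems of this section locate the dimension at which positive local minima of $f$ appear. Analogous thresholds are known for low rank factorizations of semidefinite programs \cite{BVB,WW}.

\begin{theorem}\label{local}
Let $\bA\in\bH_n^m$, and suppose that $n>kD-\max\{\sqrt D,\,D/(2k)\}$. Then every local minimum of $f$ on $S$ is a zero. In particular, $\Lambda_k(\bA)\ne\emptyset$.
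\end{theorem}

\begin{proof}
Put $s=kD-n$. For $1\le r\le k$ we have $r(2s-r)<0$ if $s\le0$, and $r(2s-r)\le\min\{s^2,2ks\}$ if $s>0$. Hence
\begin{equation}\label{count}
r(2s-r)<D\qquad\hbox{for } 1\le r\le k .
\end{equation}
Suppose $X$ is a local minimum with $\lambda=f(X)>0$, and let $Z_j=(X^*A_jX)^\circ$. Equation \eqref{lagrange} says that $\sum_jA_jXZ_j=\lambda X$. Put $L_0=Z_0-\lambda I_k$ and $L_j=Z_j$ for $j\ge1$. Then
\begin{equation}\label{relation}
\sum_{j=0}^mL_jX^*A_j=0,\qquad \tr L_0=-k\lambda,\qquad \tr L_j=0\quad(j\ge1).
\end{equation}
By Lemma \ref{second},
\begin{equation}\label{psd}
\sum_{j=0}^m\tr(L_jH^*A_jH)\ge0\qquad\hbox{whenever }\Phi'_X(H)=0 .
\end{equation}

Let $V\in\IC^{k\times r}$ be an isometry onto the sum of the ranges of $L_0,\dots,L_m$. Then $1\le r\le k$ and $VV^*L_j=L_j$. Consider the real linear map
$$\IC^{n\times r}\times\IR^D\to(\IC^{k\times r})^D,\qquad (W,c)\mapsto (X^*A_jW-c_jV)_{j=0}^m .$$
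If $(C_j)$ is in its image, then $\sum_jV^*L_jC_j=-\sum_jc_jV^*L_jV$ by \eqref{relation}, and this matrix is Hermitian. The map $(C_j)\mapsto\sum_jV^*L_jC_j$ is onto $\bM_r$, because the block row $(V^*L_0,\dots,V^*L_m)$ has rank $r$. So the image has real dimension at most $2krD-r^2$. The domain has dimension $2krD-2rs+D$, which is larger by \eqref{count}. Hence there are $W$ and $c$, not both zero, with $X^*A_jW=c_jV$ for all $j$. Necessarily $W\ne0$.

Let $K_1,\dots,K_{r^2}$ be an orthonormal basis of the real space of skew-Hermitian $r\times r$ matrices, and let $H_a=WK_aV^*$. Each $X^*A_jH_a=c_jVK_aV^*$ is skew-Hermitian, so $\Phi'_X(H_a)=0$. The $K_a$ also form a complex orthonormal basis of $\bM_r$, so $\sum_aK_a^*MK_a=(\tr M)I_r$ for all $M\in\bM_r$. Therefore
$$\sum_a\sum_{j=0}^m\tr(L_jH_a^*A_jH_a)=\sum_{j=0}^m\tr(W^*A_jW)\tr L_j=-k\lambda\|W\|^2<0,$$
contrary to \eqref{psd}.
\end{proof}

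\begin{theorem}\label{fold}
Let $k\ge3$ and $t\ge1$, and put $n=(2k^2-1)t+k$ and $D=2kt+k^2$. There are tuples $\bA(\varepsilon)\in\bH_n^{D-1}$ depending affinely on $\varepsilon$, and a $k$-dimensional subspace $C$ of $\IC^n$, with the following properties.
\begin{itemize}
\item[{\rm(1)}] $C$ is a code for $\bA(0)$. Some neighborhood of $C$ in the Grassmannian contains no other code for $\bA(0)$, and no code for any $\bA(\varepsilon)$ with $\varepsilon>0$.
\item[{\rm(2)}] For all small $\varepsilon>0$, the function $f$ of $\bA(\varepsilon)$ has a local minimum on $S$ with positive value.
\end{itemize}
\end{theorem}

Here $n/D\to k-\frac1{2k}$ as $t\to\infty$, so the coefficient of $D$ in Theorem \ref{local} is optimal. The proof of (2) applies to every non-negative function that is continuous in $(\bA,X)$ and has the same zeros as $f$. Thus a different choice of function does not help.

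To construct the examples, let $v_1,\dots,v_{2k}$ be the vectors $e_1,\dots,e_k,ie_1,\dots,ie_k$ of $\IC^k$, and put
$$E=\Big\{(y_1,\dots,y_{2k})\in(\IC^k)^{2k}:\ \sum_jv_j^*y_j=0\Big\},\qquad \dim E=2k^2-1 .$$
A linear map $H:\IC^k\to E$ is a tuple $(H_1,\dots,H_{2k})$ in $\bM_k$ with $\sum_jv_j^*H_j=0$. Let $\cK$ be the real space of those $H$ for which every $H_j+H_j^*$ is scalar. Fix a basis $T_1,\dots,T_{k^2-1}$ of the traceless matrices in $\bH_k$.

\begin{lemma}\label{definite}
If $k\ge3$, there are self-adjoint operators $G_1,\dots,G_{k^2-1}$ on $E$ such that
$$\sum_\mu\tr(T_\mu H^*G_\mu H)>0\qquad\hbox{for all non-zero } H\in\cK .$$
\end{lemma}

\begin{proof}
Suppose not. By the separation theorem, $0$ is in the convex hull of the compact set of tuples $(HT_\mu H^*)_\mu$ with $H\in\cK$ and $\|H\|=1$. So there is a random unit vector $H\in\cK$, taking finitely many values, with $\IE(HTH^*)=0$ for every traceless $T\in\bM_k$. In coordinates, there are matrices $\rho^{jl}\in\bM_k$ such that
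$$\IE\left((H_j)_{a\alpha}\overline{(H_l)_{b\beta}}\right)=\rho^{jl}_{ab}\,\delta_{\alpha\beta}.$$
Since $H\in\cK$, we have $(H_j)_{a\alpha}=-\overline{(H_j)_{\alpha a}}$ whenever $a\ne\alpha$. Hence, for $\alpha\notin\{a,b\}$,
$$\rho^{jl}_{ab}=\IE\left((H_j)_{a\alpha}\overline{(H_l)_{b\alpha}}\right)=\IE\left(\overline{(H_j)_{\alpha a}}(H_l)_{\alpha b}\right)=\overline{\rho^{jl}_{\alpha\alpha}}\,\delta_{ab}.$$
As $k\ge3$, such an $\alpha$ always exists, so $\rho^{jl}$ is diagonal. Any two of its diagonal entries are complex conjugates, and there are at least three of them. So $\rho^{jl}=\tau_{jl}I_k$ with $\tau_{jl}$ real. Thus $\IE(H_jH_l^*)=k\tau_{jl}I_k$. Since $\re(v_j^*v_l)=\delta_{jl}$,
$$0=\IE\Big\|\sum_jv_j^*H_j\Big\|^2=k\sum_{j,l}\tau_{jl}\re(v_j^*v_l)=k\sum_j\tau_{jj}=\frac1k\,\IE\|H\|^2=\frac1k,$$
a contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{fold}.}
Identify $\IC^n$ with $\IC^k\oplus E^t$, and let $C=\IC^k\oplus0$. Let $\pi_1,\dots,\pi_{2kt}:E^t\to\IC^k$ be the coordinate maps, and let $\hat G_\mu$ be the direct sum of $t$ copies of $G_\mu$. The tuple $\bA(\varepsilon)$ consists of the $D-1$ matrices
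$$\begin{bmatrix}0&\pi_l\\ \pi_l^*&0\end{bmatrix}\quad(1\le l\le2kt),\qquad
\begin{bmatrix}\varepsilon T_\mu&0\\0&\hat G_\mu\end{bmatrix}\quad(1\le\mu\le k^2-1).$$
A subspace near $C$ is the graph of a small map $H:\IC^k\to E^t$. It is a code if and only if there are real numbers $b_l$ and $c_\mu$ with
$$\pi_lH+(\pi_lH)^*=b_l(I+H^*H),\qquad \varepsilon T_\mu+H^*\hat G_\mu H=c_\mu(I+H^*H).$$
These equations hold for $\varepsilon=0$ and $H=0$. In general, taking traces gives $b_l=O(\|H\|)$ and $c_\mu=O(\|H\|^2)$, with constants independent of $\varepsilon$. The first equations therefore place $H$ within distance $O(\|H\|^3)$ of $\cK^t$. By Lemma \ref{definite}, there is $\gamma>0$ such that $\sum_\mu\tr(T_\mu H^*\hat G_\mu H)\ge\gamma\|H\|^2$ for all small solutions $H$. Pairing the remaining equations with the $T_\mu$, we obtain
$$\varepsilon\sum_\mu\|T_\mu\|^2+\gamma\|H\|^2\le\sum_\mu c_\mu\tr(T_\mu H^*H)=O(\|H\|^4).$$
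For small $H$ and $\varepsilon\ge0$, this forces $H=0$ and $\varepsilon=0$. This proves (1).

Let $\cO$ be the compact set of $X\in S$ such that $\sqrt k\,X$ is an isometry onto $C$. Choose a compact neighborhood $\cN$ of $\cO$ in $S$ whose elements have rank $k$ and have range in the neighborhood given by (1). For $\varepsilon=0$, the function $f$ vanishes on $\cO$ and is positive on the boundary of $\cN$. So for small $\varepsilon>0$ its minimum over $\cN$ is attained in the interior. This minimum is positive by (1), and (2) follows.
\qed

\section{Ranks Three and Four}

We now obtain codes in dimensions where $f$ may have positive local minima.

\begin{theorem}\label{main}
Let $k\in\{3,4\}$ and $\bA\in\bH_n^m$. If $n>(k-\frac12)D$, then $\Lambda_k(\bA)\ne\emptyset$.
\end{theorem}

The examples of Theorem \ref{fold} satisfy this hypothesis when $k=3$ and $t\ge10$, and when $k=4$ and $t\ge18$.

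Following \cite{Weaver}, let $T^\downarrow(n,k-1)$ be the least dimension of an operator system in $\bM_n$ with no code of dimension $k$. Conjecture \eqref{conj} predicts $T^\downarrow(n,2)=\lceil n/2\rceil$ and $T^\downarrow(n,3)=\lceil n/3\rceil$. The bound \eqref{zhang} gives the lower estimates $(n+2)/3$ and $(n+2)/4$. Theorem \ref{main} yields the following.

\begin{corollary}
We have $T^\downarrow(n,2)\ge2n/5$ and $T^\downarrow(n,3)\ge2n/7$. A quantum channel on $\bM_n$ with $e$ error operators can correct a qutrit if $n>5e^2/2$, and two qubits if $n>7e^2/2$.
\end{corollary}

The proof of Theorem \ref{main} uses three lemmas. The first two are standard. The first is the form of Morse theory used in proofs of the Lefschetz hyperplane theorem \cite{AF,Bott}; see \cite{AL} for other applications of inertia to the topology of quadratic systems. The second is the Borsuk--Ulam principle behind the topological Tverberg theorem for prime powers \cite{Ozaydin,Volovikov}. Cohomology in this section has coefficients in $\IF_2$.

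\begin{lemma}\label{morse}
Let $g$ be a smooth function on a closed manifold $M$, let $\varepsilon$ be a regular value, and let $Y=\{g\le\varepsilon\}$. Suppose every critical point outside $Y$ has index at least $\nu$. Then the restriction $H^i(M)\to H^i(Y)$ is bijective for $i\le\nu-2$.
\end{lemma}

\begin{proof}
Perturb $g$ slightly in the $C^2$ topology, on a compact subset of $M\setminus Y$, so that its critical points outside $Y$ become nondegenerate. They still have index at least $\nu$; see \cite[\S22]{MilnorMorse}. Up to homotopy, $M$ is thus obtained from $Y$ by attaching cells of dimension at least $\nu$. Hence $H^i(M,Y)=0$ for $i<\nu$, and the result follows from the exact sequence of the pair.
\end{proof}

\begin{lemma}\label{borsuk}
Let $G=(\mathbb Z/2)^2$ act on a non-empty compact manifold $Y$, possibly with boundary. Let $G$ also act linearly on $\IR^d$ with no non-zero fixed vector. If $\tilde H^i(Y)=0$ for $i\le d-1$, then every continuous equivariant map $Y\to\IR^d$ has a zero.
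\end{lemma}

\begin{proof}
The representation is a sum of non-trivial characters. So its top Stiefel--Whitney class is a product of $d$ non-zero linear forms in $H^*(BG)=\IF_2[x,y]$, and is not zero. In the Serre spectral sequence of $Y\times_GEG\to BG$, no differential reaches $H^d(BG)$, by the hypothesis on $Y$. Hence the class stays non-zero on $Y\times_GEG$, and the associated vector bundle has no nowhere vanishing section.
\end{proof}

We next describe the splitting of the equations. Identify $\IR^4$ with the quaternions, with standard basis $\omega_0=1,\omega_1,\omega_2,\omega_3$. Let $\cL$ and $\cR$ be the algebras of real $4\times4$ matrices given by left and right multiplications. Let $\cL_0$ and $\cR_0$ be the subspaces given by pure quaternions, and let $R_a$ be right multiplication by $\omega_a$. We use the following facts.
\begin{enumerate}
\item $\cL$ and $\cR$ are closed under transposition, and their symmetric elements are the scalars.
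\item The space of real skew-symmetric $4\times4$ matrices is the orthogonal sum of $\cL_0$ and $\cR_0$.
\item For every real $4\times4$ matrix $M$, the matrix $\sum_{a=0}^3R_a^TMR_a$ commutes with $\cR$, and so belongs to $\cL$.
\end{enumerate}
Applying these facts to the real and imaginary parts of a Hermitian matrix gives
\begin{equation}\label{average}
\sum_{a=0}^3R_a^TMR_a\in(\tr M)I_4+i\cL_0\qquad\hbox{for all } M\in\bH_4 .
\end{equation}

Let $J:\IR^k\to\IR^4$ be the identity if $k=4$, and the inclusion of the pure quaternions if $k=3$. Put
$$\cF=iJ^T\cL_0J\subseteq\bH_k .$$
This is a three-dimensional real space of traceless matrices. For $k=3$ it consists of all purely imaginary Hermitian matrices. Write $\Phi=\Psi+\Xi$, where the $j$th entry of $\Xi(X)$ is the orthogonal projection of $X^*A_jX$ onto $\cF$. The $j$th entry of $\Psi(X)$ is then the projection of $X^*A_jX$ onto the orthogonal complement of $\IR I_k+\cF$. With $g=\|\Psi\|^2$, we have $f=g+\|\Xi\|^2$.

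\begin{lemma}\label{index}
Every critical point $X$ of $g$ on $S$ with $g(X)>0$ has index at least $2n-2(k-2)D$.
\end{lemma}

\begin{proof}
For $W\in\IC^{n\times4}$, put
$$C_j=X^*A_jW\in\IC^{k\times4}\quad(0\le j\le m),\qquad H_a=WR_aJ\in\IC^{n\times k}\quad(0\le a\le3).$$
By \eqref{average}, $\sum_aH_a^*A_jH_a\in\tr(W^*A_jW)I_k+\cF$. Therefore
\begin{equation}\label{sumzero}
\sum_a\Psi(H_a)=0\qquad\hbox{and}\qquad\sum_a\|H_a\|^2=k\|W\|^2 .
\end{equation}

Let $\cW$ be the real space of those $W$ that satisfy, for all $j$,
\begin{itemize}
\item[(a)] $\re C_j\in J^T\cR$;
\item[(b)] if $k=4$, then $\im C_j$ is orthogonal to $\cR$.
\end{itemize}
Real and imaginary parts are taken entrywise. The space $J^T\cR$ has dimension $4$, so (a) imposes $4k-4$ linear conditions for each $j$. Condition (b) imposes $4$ more when $k=4$. In both cases the total is $8(k-2)$ for each $j$. Hence
$$\dim\cW\ge8n-8(k-2)D .$$

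We claim that $\Psi'_X(H_a)=0$ for $W\in\cW$. We must show that
$$X^*A_jH_a+H_a^*A_jX=C_jR_aJ+(C_jR_aJ)^*$$
belongs to $\IR I_k+\cF$. By (a), its real part is $J^T(R+R^T)J$ for some $R\in\cR$, which is scalar. Its imaginary part is the skew-symmetric matrix $P-P^T$, where $P=(\im C_j)R_aJ$. If $k=3$, there is nothing more to check. If $k=4$, then $P$ and $P^T$ are orthogonal to $\cR$ by (b), since $\cR$ is an algebra closed under transposition. Thus $P-P^T\in\cL_0$, and the claim follows.

By Lemma \ref{second}, each $H_a$ with $W\in\cW$ is tangent to $S$ at $X$. By the same lemma and \eqref{sumzero}, the values of the Hessian at $H_0,\dots,H_3$ add up to $-4k\,g(X)\|W\|^2$.

Let $\nu$ be the index of $X$. The Hessian is non-negative on some subspace of codimension $\nu$ in the tangent space. Requiring $H_0,\dots,H_3$ to lie in that subspace imposes at most $4\nu$ linear conditions on $W\in\cW$. By the preceding paragraph, only $W=0$ satisfies them. Hence $4\nu\ge\dim\cW$.
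\end{proof}

\noindent{\it Proof of Theorem \ref{main}.}
Suppose that $f$ has no zero on $S$. By Sard's theorem, $g$ has a regular value $\varepsilon$ with $0<\varepsilon<\min_Sf$. Put $Y=\{X\in S:g(X)\le\varepsilon\}$. Since $f=g+\|\Xi\|^2$, the map $\Xi$ has no zero on $Y$.

The hypothesis says that $2n\ge(2k-1)D+1$. By Lemma \ref{index}, every critical point of $g$ outside $Y$ has index at least $3D+1$. The sphere $S$ has dimension $2nk-1\ge3D$. So Lemma \ref{morse} shows that $Y$ is non-empty and that $\tilde H^i(Y)=0$ for $i\le3D-1$.

The four maps $x\mapsto\omega_ax\bar\omega_a$ form a group $G\cong(\mathbb Z/2)^2$ of orthogonal transformations of $\IR^4$. They preserve the pure quaternions, so $G$ acts on $\IR^k$ in both cases. Let $\sigma\in G$ act on $S$ by $X\mapsto X\sigma$. This replaces $X^*A_jX$ by $\sigma^T(X^*A_jX)\sigma$. Conjugation by the element of $G$ attached to $\omega_a$ sends left multiplication by $x$ to left multiplication by $\bar\omega_ax\omega_a$. Hence $G$ preserves $\cF$ and acts on it as on the pure quaternions, with no non-zero fixed vector.

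It follows that $g$ and $Y$ are invariant, and that $\Xi:Y\to\cF^D\cong\IR^{3D}$ is equivariant. By Lemma \ref{borsuk}, $\Xi$ has a zero on $Y$, a contradiction.
\qed

\section{Matrices of Small Rank}

The examples giving the lower bound in \eqref{conj} are spanned by projections of rank $k-1$. Suppose that $A_0,\dots,A_m$ lie in the span of $D$ Hermitian matrices of rank at most $k$. Then $n\le kD$, so such tuples lie essentially in the range left open by \eqref{zhang}. For them we prove the conjecture in full.

\begin{theorem}\label{lowrank}
Let $\bA\in\bH_n^m$, and let $\cS$ be the real span of $I,A_1,\dots,A_m$. Suppose that $\cS$ is spanned by matrices of rank at most $k$. If $n>(k-1)\dim\cS$, then $\Lambda_k(\bA)\ne\emptyset$. The bound is sharp.
\end{theorem}

\begin{corollary}
Let $P_1,\dots,P_d\in\bH_n$ be a measurement, that is, positive semidefinite matrices with sum $I$. If each $P_j$ has rank at most $k$ and $n>(k-1)d$, then there is a $k$-dimensional subspace on which all states have the same distribution of outcomes.
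\end{corollary}

The main step is the following statement. For $k=1$ it says that more than $s$ vectors in $\IC^s$ are linearly dependent.

\begin{lemma}\label{polygon}
Let $Q_1,\dots,Q_d\in\IC^{s\times k}$ with $s<d$. Then there are unitary matrices $U_1,\dots,U_d\in\bM_k$ and numbers $t_j\ge0$ with sum $1$ such that $\sum_jt_jQ_jU_j=0$.
\end{lemma}

\begin{proof}
We may assume that $s\ge1$. Let $G=U(k)$. The set
$$E_d=\Big\{(t_1U_1,\dots,t_dU_d):\ U_j\in G,\ t_j\ge0,\ \sum_jt_j=1\Big\}$$
is the join of $d$ copies of $G$, and $G$ acts freely on it by right multiplication. The quotients $B_d=E_d/G$ form Milnor's filtration of the classifying space $BG$ \cite{MilnorJoin}. Let $F^d$ be the kernel of the restriction $H^*(BG;\IQ)\to H^*(B_d;\IQ)$.

By the theorem of Rothenberg and Steenrod \cite{RS}, this filtration gives a spectral sequence of algebras with second page $\operatorname{Ext}_{H_*(G;\IQ)}(\IQ,\IQ)$, converging to $\bigoplus_dF^d/F^{d+1}$. The algebra $H_*(G;\IQ)$ is exterior on generators of degrees $1,3,\dots,2k-1$. So the second page is a polynomial algebra on classes of filtration $1$ and total degrees $2,4,\dots,2k$. All total degrees are even, so the spectral sequence collapses. Thus the associated graded ring is generated in filtration $1$, and $F^d$ is the $d$th power of the ideal $(c_1,\dots,c_k)$ of $H^*(BG;\IQ)=\IQ[c_1,\dots,c_k]$. Since $s<d$, the class $c_k^s$ is not zero on $B_d$.

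The map $(Y_1,\dots,Y_d)\mapsto\sum_jQ_jY_j$ from $E_d$ to $\IC^{s\times k}$ commutes with right multiplication by $G$. It is therefore a section of a vector bundle over $B_d$ that is a sum of $s$ copies of the standard rank $k$ bundle or its dual. The Euler class of this bundle is $\pm c_k^s\ne0$, so the section has a zero.
\end{proof}

\noindent{\it Proof of Theorem \ref{lowrank}.}
We use induction on $d=\dim\cS$. Choose a basis $P_1,\dots,P_d$ of $\cS$ consisting of matrices of rank at most $k$.

Suppose first that some $P_j$ is indefinite, so that $d\ge2$. Then $P_j$ has at most $k-1$ positive and at most $k-1$ negative eigenvalues. Hence its compression to some subspace of codimension at most $k-1$ is zero. This subspace has dimension greater than $(k-1)(d-1)$. The compression of $\cS$ to it contains the identity, has dimension at most $d-1$, and is spanned by matrices of rank at most $k$. By induction, the subspace contains a code.

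Otherwise, after changing signs, we may write $P_j=T_j^*T_j$ with $T_j\in\IC^{k\times n}$. Since $I\in\cS$, the map $T=(T_1,\dots,T_d):\IC^n\to(\IC^k)^d$ is injective. Its range has codimension $s=kd-n<d$. So this range is the kernel of a map $(y_j)\mapsto\sum_jQ_jy_j$ with $Q_j\in\IC^{s\times k}$. By Lemma \ref{polygon}, there is a non-zero $X\in\IC^{n\times k}$ with $T_jX=t_jU_j$ for all $j$. Then $X^*P_jX=t_j^2I_k$. Thus $X^*AX$ is scalar for every $A\in\cS$, including $A=I$, and the range of $X$ is a code of dimension $k$.

Finally, let $P_1,\dots,P_d$ be orthogonal projections of rank $k-1$ with sum $I$, so that $n=(k-1)d$. If $X^*P_jX$ is a scalar $k\times k$ matrix, then it is zero, as its rank is less than $k$. Summing over $j$ gives $X=0$. This is the example of \cite{Weaver}, and it shows that the bound is sharp.
\qed

\section{Related Results}

Bounds on the index also give information on the shape of matricial ranges. In \cite{LLPS}, star-shapedness of $\Lambda_{p,q}(\bA)$ is obtained for $n\ge(pq(m+2)-1)(m+1)^2$. The weaker property of connectedness already holds in a dimension linear in $m$.

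\begin{theorem}
If $\bA\in\bH_n^m$ and $n>pq(m+1)$, then $\Lambda_{p,q}(\bA)$ is non-empty and connected.
\end{theorem}

\begin{proof}
Let $k=pq$, and let $M$ be the connected manifold of isometries $X\in\IC^{n\times k}$. Put $C_j=X^*A_jX$, and let $Z_j$ be the component of $C_j$ orthogonal to $I_p\otimes\bH_q$. Then $\tr Z_j=0$. Define $g(X)=\sum_{j=1}^m\|Z_j\|^2$ on $M$.

Let $X$ be a critical point with $g(X)>0$. Since $n>kD$, there is a unit vector $w$ orthogonal to the ranges of $A_0X,\dots,A_mX$. For a unit vector $u\in\IC^k$, the curve
$$X_\theta=X\left(I_k-(1-\cos\theta)uu^*\right)+(\sin\theta)\,wu^*$$
lies in $M$, and
$$X_\theta^*A_jX_\theta=C_j+\theta^2\left((w^*A_jw)uu^*-\tfrac12(uu^*C_j+C_juu^*)\right)+O(\theta^4).$$
So the value of the Hessian at $wu^*$ is
$$4\sum_{j=1}^m\left((w^*A_jw)\,u^*Z_ju-\re(u^*Z_jC_ju)\right).$$
As $u$ runs over an orthonormal basis, these values add up to $-4g(X)$. Hence one of them is negative. It does not change when $w$ is multiplied by a scalar of modulus one, so $X$ has index at least $2$.

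By Lemma \ref{morse}, the set $\{g\le\varepsilon\}$ is non-empty and connected for every regular value $\varepsilon>0$. The zero set of $g$ is a decreasing intersection of such compact sets, so it is non-empty and connected. The set $\Lambda_{p,q}(\bA)$ is a continuous image of it.
\end{proof}

For large $D$, the ratio $N(D,k)/D$ now lies, up to terms tending to zero, in $[2,\frac52]$ for $k=3$, in $[3,\frac72]$ for $k=4$, and in $[k-1,\,k-\frac1{2k}]$ for $k\ge5$. The proof of Theorem \ref{main} depends on the quaternions, and we do not know an analogue for $k\ge5$. We close with two problems.

\begin{problem}
Is there a constant $c>0$ such that $N(D,k)\le(k-c)D+1$ for all $D$ and $k$?
\end{problem}

\begin{problem}
Theorem \ref{fold} shows that, for $k\ge3$, an isolated code can disappear under a perturbation in dimensions well above $(k-1)D$. Can all codes be made to disappear at once? A positive answer would disprove \eqref{conj}.
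\end{problem}

\end{document}
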